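\documentclass[10pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{remark}{Remark}[section]

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\PP}{\mathbb P}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\pa}{\partial}
\newcommand{\e}{\varepsilon}
\newcommand{\br}{\bar\rho}
\newcommand{\cE}{\mathcal E}
\newcommand{\cD}{\mathcal D}
\newcommand{\cH}{\mathcal H}
\newcommand{\bH}{\bar{\mathcal H}}
\newcommand{\cN}{\mathcal N}
\newcommand{\cG}{\mathcal G}
\newcommand{\bv}{\mathbf v}

\title[Exact stability range of the damped Euler--Riesz system]{The exact stability range of the damped Euler system with attractive Riesz interaction}
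\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\allowdisplaybreaks

\begin{abstract}
We study the Euler equations on the torus with pressure $\rho^\gamma$, linear damping, and an attractive Riesz force of strength $\lambda$. The uniform state was known to be stable for sufficiently small $\lambda$. We prove that it is stable if and only if either $\lambda<\gamma$, or $\lambda=\gamma$ and $\gamma_*\le\gamma\le2$, where $\gamma_*$ is explicit. We obtain the optimal decay rates, which are $t^{-1/2}$ and $t^{-1/4}$ at the threshold, apart from two degenerate cases. The classification rests on a general criterion: a positive equilibrium is nonlinearly stable exactly when it locally minimizes the free energy.
\end{abstract}
\maketitle

\section{Introduction}
This paper concerns a compressible fluid which is slowed down by friction and attracted by its own mass. Its density $\rho=\rho(x,t)$ and velocity $u=u(x,t)$ satisfy
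\begin{equation}\label{ER}
\begin{aligned}
&\pa_t\rho+\nabla\cdot(\rho u)=0,\quad x\in\T^d,\quad t>0,\\
&\pa_t(\rho u)+\nabla\cdot(\rho u\otimes u)+\nabla\rho^\gamma=-\nu\rho u+\lambda\rho\nabla\Lambda^{\alpha-d}(\rho-1),
\end{aligned}
\end{equation}
with initial data
\begin{equation}\label{ini}
(\rho,u)|_{t=0}=(\rho_0,u_0),\qquad \rho_0>0,\qquad \int_{\T^d}\rho_0\,dx=1.
\end{equation}
Here $\T^d=(\R/2\pi\Z)^d$ carries the Lebesgue measure normalized to total mass one. For $r\in\R$, the operator $\Lambda^r$ multiplies the $n$-th Fourier coefficient by $|n|^r$ if $n\ne0$, and annihilates constants. Throughout the paper,
\[
d\ge1,\qquad \gamma\ge1,\qquad \nu>0,\qquad \lambda>0,\qquad \max\{d-2,0\}\le\alpha<d .
\]
The value $\alpha=d-2$ gives the gravitational Euler--Poisson system, and larger values give more singular forces.

Choi, Jung and Lee \cite{CJL} proved that small perturbations of $(1,0)$ in $H^m$, with an integer $m>1+d/2$, exist globally and decay exponentially, provided that $\lambda$ is sufficiently small. On the other hand, the linearization of \eqref{ER} at $(1,0)$ gives
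\[
\hat\rho''(n)+\nu\hat\rho'(n)+|n|^2\big(\gamma-\lambda|n|^{\alpha-d}\big)\hat\rho(n)=0,\qquad n\ne0 .
\]
This is Jeans' classical computation. It suggests a threshold at $\lambda=\gamma$, and it does not decide what happens at the threshold. Our purpose is to settle the nonlinear stability of $(1,0)$ for all values of the parameters.

Let us recall some related work. For the damped Euler equations without interaction we refer to \cite{STW}, and for the local theory of the Euler--Riesz system to \cite{CJe}. The damped system with repulsive force and no pressure is treated in \cite{CJ23,CSX}. Large solutions of the repulsive isothermal Euler--Poisson system with strong damping are constructed in \cite{CJ26}. Non-constant equilibria of damped Euler systems are studied in \cite{GS} for repulsive Poisson forces, in \cite{CTZ} for small exterior potentials, and in \cite{CCT} under convexity assumptions. For stability and instability of finite-energy solutions of the Euler--Riesz equations, see \cite{CCCY}.

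More is known about parabolic models of the type obtained from \eqref{ER} in the overdamped limit. Their bifurcations and phase transitions on the torus are analyzed in \cite{CKY,CGPS,CG,MR}. In particular, the special role of quadratic diffusion appears in \cite{CKY}. Convergence to equilibrium for McKean--Vlasov equations without convexity is proved in \cite{CJS} through a \L ojasiewicz inequality, and critical constant states of Keller--Segel systems in the whole space are studied in \cite{AKK,MWY}. For \eqref{ER} itself, we know of no earlier stability result for $(1,0)$ that goes beyond \cite{CJL}.

\subsection{Reformulations and notations}
We fix a real number $s>1+d/2$. We write $\|\cdot\|_r$ for the norm of $H^r(\T^d)$, $\|\cdot\|$ for that of $L^2(\T^d)$, and $\int$ for integration over $\T^d$. The projection onto functions of mean zero is $P_0$. We also use $\QQ:=-\nabla\Lambda^{-2}\nabla\cdot$ and the Leray projection $\PP:=I-\QQ$. Positive constants $c,C$ are independent of time, and $X\sim Y$ means $cY\le X\le CY$.

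Put $\beta:=d-\alpha\in(0,\min\{2,d\}]$ and $K:=\Lambda^{-\beta}$. Define $\Pi$ by $\Pi''(\rho)=\gamma\rho^{\gamma-2}$ and $\Pi(1)=\Pi'(1)=0$. The free energy and its gradient are
\[
F(\rho):=\int\Pi(\rho)-\frac\lambda2\int\rho K\rho,\qquad G(\rho):=P_0\Pi'(\rho)-\lambda K\rho .
\]
For positive densities, \eqref{ER} is equivalent to
\begin{equation}\label{ER2}
\pa_t\rho+\nabla\cdot(\rho u)=0,\qquad \pa_tu+u\cdot\nabla u+\nabla G(\rho)=-\nu u .
\end{equation}
By a \emph{solution} we mean a pair $(\rho,u)$ which is continuous in time with values in $H^s$, and satisfies \eqref{ER2}, $\rho>0$ and $\int\rho=1$. Its energy obeys
\begin{equation}\label{energy}
\cE:=\frac12\int\rho|u|^2+F(\rho),\qquad \frac{d}{dt}\cE=-\nu\int\rho|u|^2 .
\end{equation}

An \emph{equilibrium} is a continuous function $\br>0$ with $\int\br=1$ and $G(\br)=0$. It is a \emph{local minimizer} if $F(\rho)\ge F(\br)$ for all $\rho$ of mass one in an $H^s$-neighborhood of $\br$. We use the following two notions, which exclude each other.
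\begin{itemize}
\item $\br$ is \emph{stable} if for every $\e>0$ there is $\delta>0$ such that all data with $\|(\rho_0-\br,u_0)\|_s\le\delta$ generate global solutions with $\sup_{t\ge0}\|(\rho-\br,u)(t)\|_s\le\e$.
\item $\br$ is \emph{unstable} if there is $\eta>0$ with the following property. There are data $(\rho_0,0)$ arbitrarily close to $(\br,0)$ in $H^s$ whose solutions satisfy $\|\rho(T)-\br\|_{L^2}\ge\eta$ at some time $T$ within their lifespan.
\end{itemize}

\subsection{Main results}
The critical adiabatic exponent is
\begin{equation}\label{gstar}
\gamma_*:=2-(2d-1)\left(\frac1{2^\beta-1}+\frac{4(d-1)}{2^{\beta/2}-1}+2(d-1)\right)^{-1}.
\end{equation}
One has $1\le\gamma_*<2$, and $\gamma_*=1$ only for $(d,\alpha)=(1,0)$. For $\lambda<\gamma$ we also set
\[
\kappa:=\frac12\Big(\nu-\sqrt{(\nu^2-4(\gamma-\lambda))_+}\Big),\qquad
\chi(t):=\begin{cases}e^{-\kappa t}&\text{if }\nu^2\ne4(\gamma-\lambda),\\ (1+t)e^{-\kappa t}&\text{if }\nu^2=4(\gamma-\lambda).\end{cases}
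\]
Our first theorem is the classification of the uniform state.

\begin{theorem}\label{thm1}
The equilibrium $\br=1$ is stable if
\begin{equation}\label{range}
\lambda<\gamma,\qquad\text{or}\qquad \lambda=\gamma\ \text{ and }\ \gamma_*\le\gamma\le2,
\end{equation}
and it is unstable in all other cases. Under \eqref{range}, if $\delta:=\|(\rho_0-1,u_0)\|_s$ is small enough, then \eqref{ER}--\eqref{ini} has a unique global solution, which behaves as follows.
\begin{itemize}
\item[(i)] If $\lambda<\gamma$, then $\|(\rho-1,u)(t)\|_s\le C\delta e^{-ct}$ and $\|(\rho-1,u)(t)\|_{s-1}\le C\delta\chi(t)$.
\item[(ii)] If $\lambda=\gamma\in(\gamma_*,2)$, then $\|(\rho-1,u)(t)\|_s\le C(1+t)^{-1/2}$.
\item[(iii)] If $\lambda=\gamma=\gamma_*>1$, then $\|(\rho-1,u)(t)\|_s\le C(1+t)^{-1/4}$.
\item[(iv)] If $\lambda=\gamma=2$ or $\lambda=\gamma=\gamma_*=1$, then $\|(\rho-\rho_\infty,u)(t)\|_s\le Ce^{-ct}$, where, respectively,
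\[
\rho_\infty=1+\sum_{j=1}^dr_j\cos(x_j-\phi_j)\qquad\text{or}\qquad \rho_\infty=\frac{1-r^2}{1-2r\cos(x-\phi)+r^2}
\]
for some small amplitudes and some phases. All these functions are equilibria.
\end{itemize}
The rates $\chi(t)$, $(1+t)^{-1/2}$ and $(1+t)^{-1/4}$ in {\rm(i)--(iii)} are optimal: each is also a lower bound, up to a positive factor, for some solutions with arbitrarily small data.
\end{theorem}

\begin{remark}
The unknown $h$ of \cite{CJL} is a smooth invertible function of $\rho$, so Theorem \ref{thm1}(i) contains \cite[Theorem 1.1]{CJL}. On a cubic torus of side $\ell$ with mean density $\rho_m$, rescaling turns the threshold into $\lambda=\gamma\rho_m^{\gamma-2}(2\pi/\ell)^\beta$ and leaves $\gamma_*$ unchanged.
\end{remark}

\begin{remark}
In one dimension $\gamma_*=3-2^\beta$. In the gravitational case $\gamma_*=29/19$ for $d=2$ and $\gamma_*=59/37$ for $d=3$. Thus, at the Jeans threshold in three dimensions, a gas with $\gamma=5/3$ is stable, while one with $\gamma=7/5$ is not.
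\end{remark}

The second theorem applies to every equilibrium, however far it is from a constant. For $\theta\in(0,1/2]$ we write $r_\theta(t):=(1+t)^{-\theta/(1-2\theta)}$ if $\theta<1/2$, and $r_{1/2}(t):=e^{-ct}$ with some $c>0$.

\begin{theorem}\label{thm2}
An equilibrium $\br$ is stable if it is a local minimizer, and unstable otherwise. In the first case there is $\theta\in(0,1/2]$ such that every solution starting close enough to $(\br,0)$ in $H^s$ satisfies
\[
\|(\rho-\rho_\infty,u)(t)\|_s\le Cr_\theta(t)
\]
for some equilibrium $\rho_\infty$ near $\br$ with $F(\rho_\infty)=F(\br)$.
\end{theorem}

The last theorem describes large bounded solutions, and shows that global existence can persist after stability is lost.

\begin{theorem}\label{thm3}
{\rm(i)} Let $\lambda>0$ be arbitrary, and let $(\rho,u)$ be a global solution with $\inf_{x,t}\rho>0$ and $\sup_t\|(\rho,u)(t)\|_{W^{1,\infty}}<\infty$. Then there are an equilibrium $\rho_\infty$ and $a>0$ such that $\|(\rho-\rho_\infty,u)(t)\|\le C(1+t)^{-a}$.

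{\rm(ii)} Let $\gamma>1$ and $\gamma_*\le\gamma<2$. Put $q=4$ if $\gamma>\gamma_*$ and $q=6$ if $\gamma=\gamma_*$. There are $\e,C>0$ such that, whenever $\gamma<\lambda\le\gamma+\e$ and $\delta:=\|(\rho_0-1,u_0)\|_s\le\e$, the solution is global and
\[
\sup_{t\ge0}\|(\rho-1,u)(t)\|_s\le C\big(\delta^{2/q}+(\lambda-\gamma)^{1/(q-2)}\big).
\]
It converges in $H^s$ to $(\rho_\infty,0)$, where $\rho_\infty$ is an equilibrium, which is non-constant if $\cE(0)<0$.
\end{theorem}

\begin{remark}
Part (i) complements \cite[Theorem 1.2]{CJL}, which needs only $L^\infty$ bounds but assumes that $\lambda$ is small. Part (ii) fails for $\gamma=2$. Indeed, in that case $F(\rho)=\frac12\int(\rho-1)G(\rho)$ vanishes at every equilibrium. For $\lambda>2$ there are arbitrarily small data of negative energy, and their solutions cannot satisfy the hypotheses of (i). We do not decide whether unstable solutions form singularities in finite time.
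\end{remark}

\subsection{Ideas and strategies of the proof}
\subsubsection{High frequencies}
In \cite{CJL}, the order of the Riesz term is lowered by an iteration, and the remainder is absorbed for small $\lambda$. We instead include the Riesz term in the symmetrizer. For any $\lambda$, this changes the highest-order energy only by a term of lower order. Near a non-constant equilibrium, commuting $\Lambda^s$ with the coefficients creates terms of top order which are not small. We cancel their acoustic part with the weight $(\gamma\br^{\gamma-1})^s$. What remains involves the vorticity, which is damped by itself. As in \cite{STW,CJL}, a cross term supplies dissipation for the density. The outcome is that the $H^s$ norm is controlled by the $H^{-1}$ norm near any equilibrium, stable or not. Weighted damping estimates of this kind are familiar from the stability theory of relaxation shocks \cite{MZ}.

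\subsubsection{Low frequencies}
The $H^{-1}$ norm is controlled by the gradient inequality of \L ojasiewicz \cite{Loj} and Simon \cite{Sim}, which we derive by the usual Lyapunov--Schmidt reduction (see \cite{Chi}). We combine it with a perturbed energy, following the method of Haraux and Jendoubi \cite{HJ} for second-order gradient-like systems. The equivalence of stability and local minimality is modeled on the theorem of Absil and Kurdyka \cite{AK} for finite-dimensional analytic gradient flows.

\subsubsection{The threshold}
At $\lambda=\gamma$ the Hessian of $F$ has a kernel of dimension $2d$. The quartic part of the reduced energy determines $\gamma_*$. At $\gamma=\gamma_*$ the quartic part degenerates as well, and we show that the sextic part is positive in the degenerate directions, for every admissible $(d,\alpha)\neq(1,0)$.

\subsection{Organization of paper}
Section \ref{sec:2} contains the local theory and some inequalities, and Section \ref{sec:3} the a priori estimates. Theorems \ref{thm2}, \ref{thm1} and \ref{thm3} are proved in Sections \ref{sec:4}, \ref{sec:5} and \ref{sec:6}, respectively. The proof of local well-posedness and the sixth-order computation are given in the appendices.

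\section{Preliminaries}\label{sec:2}
\subsection{Local well-posedness}
The following result is close to those of \cite{CJe,CJL}. Since we need it for real $s$ and all $\lambda$, we prove it in Appendix \ref{app:A}.

\begin{theorem}\label{local}
Let $(\rho_0,u_0)\in H^s$ satisfy \eqref{ini}. There is $T>0$, depending on the data only through an upper bound for $\|(\rho_0,u_0)\|_s$ and a lower bound for $\min\rho_0$, such that \eqref{ER2} has a unique solution in $\mathcal C([0,T];H^s)\cap \mathcal C^1([0,T];H^{s-1})$.
\end{theorem}

\subsection{Useful inequalities}
We use freely that $H^s$ and $H^{s-1}$ are algebras, and that composition with smooth functions preserves $H^r\cap L^\infty$ for $r>0$, with the usual bounds \cite[Chapter 2]{BCD}. An equilibrium satisfies $\Pi'(\br)=\lambda K\br+\text{const}$, and $K$ gains $\beta$ derivatives. Hence equilibria are smooth, and each of their Sobolev norms is bounded in terms of $\max\br$, $1/\min\br$ and an upper bound for $\lambda$.

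An operator has \emph{order} $a$ if it maps $H^{r+a}$ boundedly into $H^r$ for all $r$.

\begin{lemma}\label{comm}
{\rm(i)} We have $\|[\Lambda^s,f]\pa_jg\|\le C\|f\|_s\|g\|_s$ and $\|[K,f]\pa_jg\|\le C\|f\|_s\|g\|$. For a vector field $f$,
\begin{equation}\label{Ktr}
\Big|\int(f\cdot\nabla g)Kg\Big|\le C\|f\|_s\|g\|^2 .
\end{equation}
{\rm(ii)} Let $f$ be smooth. If the symbol $m$ is smooth and homogeneous of degree $a$ away from the origin, then $[m(D),f]$ has order $a-1$. Moreover,
\[
g\mapsto\Lambda^s(fg)-f\Lambda^sg+s\nabla f\cdot\nabla\Lambda^{s-2}g
\]
has order $s-2$. Each of these bounds involves finitely many derivatives of $f$.
\end{lemma}
\begin{proof}
The $n$-th Fourier coefficient of $[m(D),f]g$ is $\sum_k(m(n)-m(k))\hat f(n-k)\hat g(k)$. We have
\[
\big||n|^s-|k|^s\big|\le C|n-k|\big(|k|^{s-1}+|n-k|^{s-1}\big).
\]
The symbol $m$ of $K$ satisfies $|m(n)-m(k)||k|\le C|n-k|$, by boundedness if $|k|\le2|n-k|$ and by the mean value theorem otherwise. Young's inequality and $\sum|n||\hat f(n)|\le C\|f\|_s$ give the first two bounds. The identity
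\[
2\int(f\cdot\nabla g)Kg=\int g\,[K,f]\cdot\nabla g-\int(\nabla\cdot f)gKg
\]
gives \eqref{Ktr}. For (ii), expand $m(n)$ about $k$ by Taylor's formula when $|n-k|<|k|/2$, and use the rapid decay of $\hat f$ in the remaining region.
\end{proof}

We next consider, for given $(\rho,u)$, the linear system
\begin{equation}\label{lin}
\begin{aligned}
&\pa_tH+u\cdot\nabla H+\rho\nabla\cdot V=f_1,\\
&\pa_tV+u\cdot\nabla V+\Pi''(\rho)\nabla H-\lambda\nabla KH+\nu V=f_2 .
\end{aligned}
\end{equation}

\begin{lemma}\label{linear}
Suppose that $\|(\rho,u)\|_s+\|\pa_t\rho\|_{L^\infty}\le A$ and $\rho\ge A^{-1}$ on $[0,T]$. Let $(H,V)$ solve \eqref{lin}, with $H,V,f_1,f_2\in L^\infty(0,T;L^2)$. For a smooth weight $\omega=\omega(x)>0$, put
\[
E_\omega:=\int\omega\big(\rho|V|^2+\Pi''(\rho)H^2-\lambda HKH\big).
\]
Then $(H,V)\in \mathcal C([0,T];L^2)$, and
\begin{equation}\label{Eom}
\frac12\frac d{dt}E_\omega+\nu\int\omega\rho|V|^2=\int HV\cdot\nabla\big(\omega\rho\Pi''(\rho)\big)+\int\omega\big(\Pi''(\rho)Hf_1+\rho V\cdot f_2\big)+\mathcal R,
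\end{equation}
where
\[
|\mathcal R|\le C\big(\|u\|_s+\|\pa_t\rho\|_{L^\infty}\big)\|(H,V)\|^2+C\|H\|_{-\beta}\big(\|(H,V)\|+\|f_1\|\big).
\]
Moreover, with $C_0$ depending on $(\rho,u)$ only through the pointwise bounds of $\rho$,
\begin{equation}\label{L2}
\|(H,V)(t)\|^2\le C_0e^{Ct}\Big(\|(H,V)(0)\|^2+C\int_0^t\|(f_1,f_2)\|^2d\tau\Big).
\end{equation}
\end{lemma}
\begin{proof}
Assume first that $(H,V)$ is smooth in $x$. Multiply the two equations by $\omega\Pi''(\rho)H$ and $\omega\rho V$. The transport terms and the time derivatives of the coefficients contribute to $\mathcal R$. The two acoustic terms give $-\int\omega\rho\Pi''(\rho)\nabla\cdot(HV)$, which is the first term on the right of \eqref{Eom}. For the Riesz term, integration by parts and the first equation give
\[
\int\omega\rho V\cdot\nabla KH=\int\omega(\pa_tH+u\cdot\nabla H-f_1)KH-\int\nabla(\omega\rho)\cdot V\,KH .
\]
The term containing $u$ is bounded by \eqref{Ktr}, and
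\[
\int\omega\,\pa_tH\,KH=\frac12\frac d{dt}\int\omega HKH-\frac12\int H[\omega,K]\pa_tH .
\]
Since $[\omega,K]$ has order $-1-\beta$ and $\|\pa_tH\|_{-1}\le C(\|(H,V)\|+\|f_1\|)$, this proves \eqref{Eom}.

For large $M$, interpolation gives $E_1+M\|H\|_{-1}^2\sim\|(H,V)\|^2$. The derivative of this quantity is at most $C\|(H,V)\|^2+C\|(f_1,f_2)\|^2$, and \eqref{L2} follows.

In general, apply the mollifier $e^{\e\Delta}$, which commutes with $K$. By Friedrichs' lemma, the mollified pair solves \eqref{lin} with right-hand sides converging to $(f_1,f_2)$ in $L^2(0,T;L^2)$. By \eqref{L2} it converges in $\mathcal C([0,T];L^2)$, and we pass to the limit.
\end{proof}

\section{A priori estimates}\label{sec:3}
In this section $\br$ is an equilibrium, and we write
\[
\sigma:=\Pi''(\br),\qquad b:=\rho-\br,\qquad y:=(b,u).
\]
We begin with the estimate for high frequencies. It makes no assumption on the stability of $\br$.

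\begin{proposition}\label{damp}
There are $\e_0,c,C>0$ such that every solution with $\|y\|_s\le\e_0$ on $[0,T]$ satisfies
\begin{equation}\label{D}
\|y(t)\|_s\le Ce^{-ct}\|y(0)\|_s+C\sup_{0\le\tau\le t}e^{-c(t-\tau)}\|y(\tau)\|_{-1},\qquad 0\le t\le T .
\end{equation}
The constants depend on $\br$ and $\lambda$ only through upper bounds for $\max\br$, $1/\min\br$ and $\lambda$.
\end{proposition}
\begin{proof}
Take $\e_0\le1$ so small that $\rho\ge\frac12\min\br$. Put
\[
H:=\Lambda^sb,\qquad V:=\Lambda^su,\qquad \beta_0:=\min\{1,\beta\},\qquad \cN:=\|y\|_s^3+\|y\|_s\|y\|_{s-\beta_0}.
\]
Since $G(\br)=0$, the perturbation satisfies
\begin{equation}\label{pert}
\begin{aligned}
&\pa_tb+u\cdot\nabla b+b\nabla\cdot u+\nabla\cdot(\br u)=0,\\
&\pa_tu+u\cdot\nabla u+(\Pi''(\rho)-\sigma)\nabla b+\nabla(\sigma b)-\lambda\nabla Kb+\nu u=-\big(\Pi''(\rho)-\sigma-\Pi'''(\br)b\big)\nabla\br .
\end{aligned}
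\end{equation}
The last right-hand side is $O(\|b\|_s^2)$ in $H^s$.

\smallskip\noindent$\bullet$ (Weighted energy.) By Lemma \ref{comm}(ii), up to errors of size $O(\|y\|_{s-1})$ in $L^2$,
\[
\Lambda^s\nabla\cdot(\br u)=\br\nabla\cdot V+\nabla\br\cdot(V+s\QQ V),\qquad
\Lambda^s\nabla(\sigma b)=\sigma\nabla H+H\nabla\sigma+s\QQ(H\nabla\sigma).
\]
Together with Lemma \ref{comm}(i), this shows that $(H,V)$ solves \eqref{lin} with
\[
f_1=-\nabla\br\cdot(V+s\QQ V)+R_1,\qquad f_2=-H\nabla\sigma-s\QQ(H\nabla\sigma)+R_2,
\]
where $\|(R_1,R_2)\|\le C(\|y\|_s^2+\|y\|_{s-1})$. We apply \eqref{Eom} with $\omega:=(\br\sigma)^s$. Since $\|\pa_t\rho\|_{L^\infty}\le C\|u\|_s$, we have $|\mathcal R|\le C\cN$. Replacing $\rho$ by $\br$ on the right of \eqref{Eom} also costs $O(\cN)$. We further use
\[
\QQ V=V-\PP V,\qquad \QQ(\omega\br V)=\omega\br V-\omega\br\,\PP V+[\QQ,\omega\br]V,
\]
and the fact that the commutator has order $-1$. The right-hand side of \eqref{Eom} then equals
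\[
\int HV\cdot\big\{\nabla(\omega\br\sigma)-(1+s)\omega\nabla(\br\sigma)\big\}+O\big(\|H\|\|\PP V\|+\cN\big).
\]
The expression in braces vanishes by the choice of $\omega$. Hence
\begin{equation}\label{e1}
\frac d{dt}E_\omega+c\|V\|^2\le C\|H\|\|\PP V\|+C\cN .
\end{equation}

\smallskip\noindent$\bullet$ (Vorticity.) Write $\QQ V=\nabla\phi$, so that $\PP(u\cdot\nabla\QQ V)=-\PP\sum_j\pa_j\phi\,\nabla u_j$. Applying $\PP\Lambda^s$ to the second equation of \eqref{ER2} removes $\nabla G(\rho)$ and gives
\[
\pa_t\PP V+\PP(u\cdot\nabla\PP V)+\nu\PP V=O(\|u\|_s^2)\quad\text{in }L^2 .
\]
After mollification as in Lemma \ref{linear}, we obtain
\begin{equation}\label{e2}
\frac d{dt}\|\PP V\|^2+2\nu\|\PP V\|^2\le C\cN .
\end{equation}

\smallskip\noindent$\bullet$ (Density.) Let $J:=\int\Lambda^{s-1}u\cdot\nabla\Lambda^{s-1}b$. By \eqref{pert},
\[
\|\Lambda^{s-1}\pa_tu+\sigma\nabla\Lambda^{s-1}b\|\le C\big(\|y\|_s^2+\|y\|_{s-\beta_0}\big),\qquad \|\pa_tb\|_{s-1}\le C\|u\|_s .
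\]
Therefore
\begin{equation}\label{e3}
\frac d{dt}J+(\min\sigma)\|H\|^2\le C\|V\|^2+C\cN .
\end{equation}

\smallskip
Now set $X:=E_\omega+\mu J+M\|\PP V\|^2$. Choosing first $\mu>0$ small and then $M$ large, we deduce from \eqref{e1}--\eqref{e3} that $X'+c\|(H,V)\|^2\le C\cN$. By interpolation, $\cN\le(\e_0+\eta)\|y\|_s^2+C_\eta\|y\|_{-1}^2$ for every $\eta>0$. Also, $|J|+|\int\omega HKH|\le C\|y\|_s\|y\|_{s-\beta_0}$. For small $\e_0$ it follows that
\[
c\|y\|_s^2-C\|y\|_{-1}^2\le X\le C\|y\|_s^2,\qquad X'+cX\le C\|y\|_{-1}^2 .
\]
Gr\"onwall's lemma gives \eqref{D}, after decreasing $c$.
\end{proof}

We turn to the low frequencies. The Hessian $L:=P_0\sigma-\lambda K$ of $F$ at $\br$ is self-adjoint on the mean-zero subspace of $L^2$. On the mean-zero subspace of $H^r$, $r\ge0$, the operator $P_0\sigma$ is invertible and $K$ is compact. Hence $N:=\ker L$ is finite-dimensional and consists of smooth functions, and $L$ is invertible on $H^r\cap N^\perp$. Here $N^\perp$ is the orthogonal complement among functions of mean zero. We denote by $P_N$ the orthogonal projection onto $N$, and by $|v|$ the $L^2$ norm of $v\in N$.

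The map $b\mapsto G(\br+b)$ is analytic near $0$ in the algebra $H^s$. The analytic implicit function theorem thus gives a locally unique analytic map $w$, from a neighborhood of $0$ in $N$ to $H^s\cap N^\perp$, such that
\begin{equation}\label{LS}
(I-P_N)G(\br+v+w(v))=0,\qquad \|w(v)\|_s\le C|v|^2 .
\end{equation}
The \emph{reduced energy} $f(v):=F(\br+v+w(v))-F(\br)$ is real analytic. \L ojasiewicz's inequality \cite{Loj} states that, for such a function with $f(0)=0$, there is $\theta\in(0,1/2]$ with
\begin{equation}\label{Lf}
|f(v)|^{1-\theta}\le C|\nabla f(v)|\quad\text{near }0 .
\end{equation}
If $N=\{0\}$ or $f\equiv0$, we take $\theta=1/2$.

\begin{lemma}\label{reduction}
There is $\e_1>0$ with the following property. Let $\int b=0$ and $\|b\|_{L^\infty}\le\e_1$, and put $v:=P_Nb$ and $z:=b-v-w(v)$. Then
\begin{align}
\|G(\br+b)\|&\sim|\nabla f(v)|+\|z\|,\label{Gz}\\
F(\br+b)-F(\br)&=f(v)+\frac12\int zLz+O(\|b\|_{L^\infty}\|z\|^2).\label{Fz}
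\end{align}
Consequently, for any $\theta\in(0,1/2]$ for which \eqref{Lf} holds,
\begin{equation}\label{LF}
|F(\br+b)-F(\br)|^{1-\theta}\le C\|G(\br+b)\| .
\end{equation}
\end{lemma}
\begin{proof}
Let $\rho_v:=\br+v+w(v)$. Since $G(\rho_v)\in N$ and $w$ takes values in $N^\perp$, the chain rule gives $\nabla f(v)=G(\rho_v)$. We have $\|v+w(v)\|_{L^\infty}+\|z\|_{L^\infty}\le C\|b\|_{L^\infty}$. Taylor's formula for $\Pi'$ then yields
\[
G(\rho_v+z)=\nabla f(v)+Lz+O(\|b\|_{L^\infty}\|z\|)\quad\text{in }L^2 .
\]
The first two terms on the right are orthogonal, and $\|Lz\|\sim\|z\|$. This proves \eqref{Gz}. Taylor's formula for $\Pi$ and $\int G(\rho_v)z=0$ give \eqref{Fz}. Finally, \eqref{LF} follows from \eqref{Lf}--\eqref{Fz} because $2(1-\theta)\ge1$.
\end{proof}

For a small constant $\mu>0$ we introduce
\[
\cH:=\cE+\mu\int u\cdot\nabla\Lambda^{-2}G(\rho),\qquad \bH:=\cH-F(\br),\qquad \cD:=\big(\|u\|^2+\|G(\rho)\|^2\big)^{1/2}.
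\]

\begin{lemma}\label{lyap}
Let $(\rho,u)$ be a solution satisfying
\begin{equation}\label{A}
\rho\ge A^{-1},\qquad \|(\rho,u)\|_{W^{1,\infty}}\le A .
\end{equation}
For every $\mu>0$ which is sufficiently small in terms of $A$, the following hold.
\begin{itemize}
\item[(i)] $\cH'\le-c\cD^2$ and $\|\pa_t(\rho,u)\|_{-1}\le C\cD$.
\item[(ii)] If $\|b\|_{L^\infty}\le\e_1$ on $[t_1,t_2]$, then $\|y(t_2)-y(t_1)\|_{-1}\le C\big(|\bH(t_1)|^\theta+|\bH(t_2)|^\theta\big)$.
\item[(iii)] If the solution is global and $\|b\|_{L^\infty}\le\e_1$ for all $t\ge0$, then $\bH\ge0$, and there is an equilibrium $\rho_\infty$ with $F(\rho_\infty)=F(\br)$ such that
\[
\|(\rho-\rho_\infty,u)(t)\|_{-1}\le C\bH(t)^\theta\le Cr_\theta(t).
\]
If $\theta=1/2$, then $\bH(t)\le e^{-ct}\bH(0)$.
\end{itemize}
\end{lemma}
\begin{proof}
The second bound in (i) is read off from \eqref{ER2}. Since $\rho$ is uniformly Lipschitz,
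\[
\|\pa_tG(\rho)\|_{-1}=\big\|(P_0\Pi''(\rho)-\lambda K)\nabla\cdot(\rho u)\big\|_{-1}\le C\|u\|.
\]
Writing $G=G(\rho)$, we obtain
\[
\frac d{dt}\int u\cdot\nabla\Lambda^{-2}G=-\|G\|^2-\int(u\cdot\nabla u+\nu u)\cdot\nabla\Lambda^{-2}G+\int u\cdot\nabla\Lambda^{-2}\pa_tG\le-\frac12\|G\|^2+C\|u\|^2 .
\]
With \eqref{energy}, this proves (i).

When $\|b\|_{L^\infty}\le\e_1$, inequality \eqref{LF} and the boundedness of $\cD$ give
\begin{equation}\label{LH}
|\bH|^{1-\theta}\le C\cD .
\end{equation}
By (i), we have $\frac d{dt}\big(\operatorname{sgn}(\bH)|\bH|^\theta\big)\le-c\cD$ wherever $\bH\ne0$. The zero set of the monotone function $\bH$ is an interval, in whose interior $\cD=0$. Hence $\int_{t_1}^{t_2}\cD\,dt\le C(|\bH(t_1)|^\theta+|\bH(t_2)|^\theta)$, and (ii) follows.

In (iii), $\cH$ is bounded, so $\cD\in L^2(\R_+)$ and $\cD(t_n)\to0$ along some sequence $t_n\to\infty$. By \eqref{LH} and monotonicity, $\bH$ decreases to $0$. By (ii), $(\rho,u)$ converges in $H^{-1}$, with error at most $C\bH^\theta$. By \eqref{A} the convergence is also uniform. Evaluating along $t_n$, we see that the limit is $(\rho_\infty,0)$ with $G(\rho_\infty)=0$ and $F(\rho_\infty)=F(\br)$. The rates follow by integrating $\bH'\le-c\bH^{2-2\theta}$.
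\end{proof}

\section{Stability and instability of equilibria: proof of Theorem \ref{thm2}}\label{sec:4}
Let $\e_0$ be the constant of Proposition \ref{damp}, chosen uniformly for all equilibria with values in $[\frac12\min\br,2\max\br]$. Fix $\e\in(0,\e_0/2]$ so small that $\|y\|_s\le\e$ implies
\[
\tfrac12\min\br\le\rho\le2\max\br,\qquad \|b\|_{L^\infty}\le\e_1 .
\]
For data with $\delta:=\|y(0)\|_s<\e$, let $T^*$ be the supremum of the times up to which the solution exists and $\|y\|_s<\e$. On $[0,T^*)$, both Proposition \ref{damp} and Lemma \ref{lyap} apply, with constants independent of the data. If $T^*<\infty$, Theorem \ref{local} shows that the solution extends beyond $T^*$ and that $\|y(T^*)\|_s=\e$.

\smallskip\noindent$\bullet$ ($\br$ is a local minimizer.) Decrease $\e$ so that $F(\rho)\ge F(\br)$ whenever $\|b\|_s\le\e$. By \eqref{energy} and $G(\br)=0$,
\[
c\|u(t)\|^2\le\cE(t)-F(\br)\le\cE(0)-F(\br)\le C\delta^2,\qquad t<T^* .
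\]
Thus $|\bH(t)|\le C\delta$, and Lemma \ref{lyap}(ii) gives $\|y(t)\|_{-1}\le C\delta^\theta$. By \eqref{D},
\[
\|y(t)\|_s\le C\delta^\theta,\qquad t<T^* .
\]
For small $\delta$ this forces $T^*=\infty$, and $\br$ is stable.

Let $\rho_\infty$ be the limit given by Lemma \ref{lyap}(iii). By weak lower semicontinuity, $\|\rho_\infty-\br\|_s\le\e$, so $\|(\rho-\rho_\infty,u)\|_s\le\e_0$ for all times. We may therefore apply \eqref{D} with $\rho_\infty$ in place of $\br$. This upgrades the rate $r_\theta(t)$ from $H^{-1}$ to $H^s$.

\smallskip\noindent$\bullet$ ($\br$ is not a local minimizer.) There are data $(\rho_0,0)$ with $\delta$ arbitrarily small and $F(\rho_0)<F(\br)$. For these data $\bH(0)<0$, so Lemma \ref{lyap}(iii) excludes $T^*=\infty$. On $[0,T^*]$ we have $\cE<F(\br)$, and hence
\[
c\|u\|^2\le F(\br)-F(\rho)\le C\|b\|^2 .
\]
Evaluating \eqref{D} at $T^*$, we obtain $\e\le C\delta+C\max_{0\le t\le T^*}\|b(t)\|$. For small $\delta$, this proves instability with $\eta=\e/(2C)$. \qed

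\section{The uniform state: proof of Theorem \ref{thm1}}\label{sec:5}
Now $\br=1$, $F(1)=0$ and $L=\gamma-\lambda K$. If $\lambda>\gamma$, then
\[
F(1+r\cos x_1)=\frac{\gamma-\lambda}4r^2+O(r^3)
\]
is negative for small $r\neq0$, and instability follows from Theorem \ref{thm2}. It remains to consider $\lambda<\gamma$ and $\lambda=\gamma$.

\subsection{Below the threshold}
For $\lambda<\gamma$ we have $L\ge\gamma-\lambda$, $N=\{0\}$ and $\theta=1/2$. By Lemma \ref{reduction}, the constant $1$ is a local minimizer and an isolated equilibrium. Thus it is stable and $\rho_\infty=1$. Since $\bH(0)\le C\delta^2$, Lemma \ref{lyap}(iii) and \eqref{D} give $\|y(t)\|_s\le C\delta e^{-ct}$.

To find the exact rate, write $\pa_ty=\mathcal Ly+\mathcal Q$, where
\[
\mathcal Ly:=-\big(\nabla\cdot u,\ \nabla Lb+\nu u\big),\qquad
\mathcal Q:=-\big(\nabla\cdot(bu),\ u\cdot\nabla u+(\Pi''(\rho)-\gamma)\nabla b\big).
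\]
We have $\|\mathcal Q\|_{s-1}\le C\|y\|_s\|y\|_{s-1}$. Under $e^{t\mathcal L}$, the part $\PP u$ decays like $e^{-\nu t}$. For $n\ne0$ put $l_n:=\gamma-\lambda|n|^{-\beta}\in[\gamma-\lambda,\gamma]$. The pair $(\sqrt{l_n}\,\hat b(n),\,in\cdot\hat u(n)/|n|)$ evolves by the matrix
\[
\begin{pmatrix}0&-\varpi_n\\ \varpi_n&-\nu\end{pmatrix},\qquad \varpi_n:=|n|\sqrt{l_n},
\]
whose eigenvalues are $-\nu/2\pm(\nu^2/4-\varpi_n^2)^{1/2}$. The number $\varpi_n$ increases strictly with $|n|$, tends to infinity, and equals $\sqrt{\gamma-\lambda}$ at $|n|=1$. For large $|n|$ the matrices are diagonalizable with uniformly bounded condition numbers. Considering the finitely many other modes separately, we find that $\|e^{t\mathcal L}\|\le C\chi(t)$ on the subspace $\int b=0$ of $H^{s-1}$.

Since $\chi(t-\tau)\chi(\tau)\le(1+\tau)\chi(t)$ and $\int_0^\infty(1+\tau)\|y\|_s\,d\tau\le C\delta$, Duhamel's formula and Gr\"onwall's lemma give
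\[
\|y(t)\|_{s-1}\le C\delta\chi(t),\qquad \|y(t)-e^{t\mathcal L}y(0)\|_{s-1}\le C\delta^2\chi(t).
\]
In the modes $n=\pm e_1$ there is a real datum $y_*$ with $\|e^{t\mathcal L}y_*\|_{s-1}\ge c\chi(t)$; in the case of a double eigenvalue, take a generalized eigenvector. Small multiples of $y_*$ show that the rate is attained. This proves (i).

\subsection{The reduced energy at the threshold}
Let $\lambda=\gamma$. Then
\[
N=\Big\{v=\sum_{j=1}^d\big(\zeta_je^{ix_j}+\bar\zeta_je^{-ix_j}\big):\ \zeta\in\mathbb C^d\Big\},
\]
and $L=\gamma(1-K)$ is positive definite on $N^\perp$. By \eqref{Fz},
\begin{equation}\label{Ff}
F(1+b)-f(v)\sim\|z\|^2\quad\text{for small }\|b\|_{L^\infty}.
\end{equation}
We single out the direction $\bv:=2\sum_j\cos x_j$.

\begin{proposition}\label{reduced}
Let $\lambda=\gamma$.
\begin{itemize}
\item[(a)] If $\gamma<\gamma_*$ or $\gamma>2$, then $f(r\bv)<0$ for small $r\ne0$.
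\item[(b)] Let $q=4$ if $\gamma_*<\gamma<2$, and $q=6$ if $\gamma=\gamma_*>1$. In these two cases, near the origin,
\[
f(v)\ge c|v|^q,\qquad f(v)^{1-1/q}\le C|\nabla f(v)|,\qquad |\nabla f(r\bv)|\le C|r|^{q-1}.
\]
\item[(c)] If $\gamma=2$ or $\gamma=\gamma_*=1$, then $f\equiv0$, and the equilibria near $1$ are those listed in Theorem \ref{thm1}{\rm(iv)}.
\end{itemize}
\end{proposition}

The case $q=6$ depends on the following lemma, which is proved in Appendix \ref{app:B}. We denote by $f_k$ and $w_k$ the homogeneous parts of degree $k$ of $f$ and $w$.

\begin{lemma}\label{sextic}
If $\lambda=\gamma=\gamma_*>1$, then $f_6(\bv)>0$.
\end{lemma}

\begin{proof}[Proof of Proposition \ref{reduced}]
By the uniqueness of $w$, the function $f$ is invariant under translations and under permutations and reflections of the coordinates. Translation by $(\pi,\dots,\pi)$ sends $v$ to $-v$, so $f$ is even. Put
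\[
g:=2-\gamma,\qquad h:=1+g,\qquad a_j:=(1-j^{-\beta/2})^{-1}\quad(j\ge2),
\]
so that $(1-K)^{-1}$ has the symbol $a_{|n|^2}$ on $N^\perp$. From $\Pi''(1+b)=\gamma(1+b)^{-g}$ we get
\begin{equation}\label{taylor}
\frac{F(1+b)}\gamma=\frac12\int b(1-K)b+g\int\Big(-\frac{b^3}6+\frac{h}{24}b^4-\frac{h(h+1)}{120}b^5+\frac{h(h+1)(h+2)}{720}b^6+\cdots\Big).
\end{equation}
Since $P_Nv^2=0$, equation \eqref{LS} gives $w_2=\frac g2(1-K)^{-1}P_0v^2$. Thus $f_2=0$ and
\begin{equation}\label{f4}
\begin{aligned}
\frac{f_4(v)}\gamma&=\frac{gh}{24}\int v^4-\frac{g^2}8\int v^2(1-K)^{-1}P_0v^2\\
&=\frac g4\Big\{(h-ga_4)\sum_j|\zeta_j|^4+4(h-2ga_2)\sum_{i<j}|\zeta_i|^2|\zeta_j|^2\Big\}\\
&=\frac g4\Big\{\Theta\sum_j|\zeta_j|^4+2(2ga_2-h)\sum_{i<j}\big(|\zeta_i|^2-|\zeta_j|^2\big)^2\Big\}.
\end{aligned}
\end{equation}
Here, by \eqref{gstar},
\begin{equation}\label{Theta}
\Theta:=h-ga_4+2(d-1)(h-2ga_2)=(2d-1)\frac{\gamma-\gamma_*}{2-\gamma_*}.
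\end{equation}
In particular $f_4(\bv)=\gamma dg\Theta/4$, which is negative if $\gamma<\gamma_*$ or $\gamma>2$. This proves (a).

For (b), note that $g>0$ and $a_4<a_2$, so that $h-ga_4>h-2ga_2$. Let $\gamma_*<\gamma<2$. If $2ga_2\ge h$, the last line of \eqref{f4} shows that $f_4$ is positive definite. If $2ga_2<h$, the middle line does. Hence
\[
f(v)\sim v\cdot\nabla f(v)\sim|v|^4 .
\]

Let $\gamma=\gamma_*>1$, so that $\Theta=0$. If $d=1$, then $f_4\equiv0$. If $d\ge2$, then $\Theta=0$ forces $2ga_2>h$. In both cases $f_4\ge0$, and $f_4$ vanishes exactly on the translates of multiples of $\bv$. By Lemma \ref{sextic} and compactness, $Mf_4+f_6\ge c$ on the unit sphere for some $M$. Therefore $f_6(v)\ge c|v|^6-M|v|^2f_4(v)$. Since $f=f_4+f_6+O(|v|^8)$ and $v\cdot\nabla f=4f_4+6f_6+O(|v|^8)$, we obtain
\[
f(v)\sim v\cdot\nabla f(v)\sim f_4(v)+|v|^6 .
\]

For both values of $q$ it follows that $f\ge c|v|^q$ and $f\le C|v||\nabla f|\le Cf^{1/q}|\nabla f|$. By symmetry, $\nabla f(r\bv)$ is a multiple of $\bv$. Its size is $O(|r|^{q-1})$ because the analytic function $f(r\bv)$ is $O(r^q)$.

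For (c), if $\gamma=2$, then $G(1+v)=2(1-K)v=0$ for $v\in N$. If $\gamma=\gamma_*=1$, then $d=\beta=1$, and the Poisson kernel
\[
\rho_r=\frac{1-r^2}{1-2r\cos x+r^2}=1+2\sum_{n\ge1}r^n\cos nx
\]
satisfies $P_0\log\rho_r=2\sum_{n\ge1}r^n\cos(nx)/n=K\rho_r$. Hence its translates are equilibria. (These are the classical extremals of the Lebedev--Milin inequality.) In both cases every small $v\in N$ is the projection of a listed equilibrium. By \eqref{Gz}, we have $\nabla f\equiv0$, and each small $v$ corresponds to exactly one equilibrium near $1$.
\end{proof}

\begin{remark}
The first term in the first line of \eqref{f4} carries the factor $(\gamma-2)(\gamma-3)$, which also appears in the bifurcation analysis of \cite{CG}. The second term comes from the correction $w_2$. It is responsible both for the exponent $\gamma_*$ and for the instability when $\gamma\ge3$.
\end{remark}

\subsection{Dynamics at the threshold}
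In case (a) of Proposition \ref{reduced}, the constant $1$ is not a local minimizer, so it is unstable. In cases (b) and (c) it is a local minimizer by \eqref{Ff}, so it is stable. In case (c) we have $\theta=1/2$, and Theorem \ref{thm2} gives (iv). In case (b), \eqref{Ff} gives
\begin{equation}\label{coer}
F(1+b)\ge c\big(|v|^q+\|z\|^2\big)\ge c\|b\|^q
\end{equation}
for small $\|b\|_{L^\infty}$. Hence $F(\rho_\infty)=0$ implies $\rho_\infty=1$. We may take $\theta=1/q$, for which $r_\theta(t)=(1+t)^{-1/(q-2)}$. This gives (ii) and (iii).

It remains to show that these two rates are attained. Take
\[
\rho_0=1+r_0\bv+w(r_0\bv),\qquad u_0=0,
\]
with $r_0>0$ small. By uniqueness, the solution inherits the symmetry under permutations and reflections of the coordinates. Thus $v(t):=P_Nb(t)$ is a multiple of $\bv$, and $|\nabla f(v)|\le C|v|^{q-1}$. By stability, $v$ is uniformly small. The continuity equation gives $|v'|\le C\|u\|$.

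Consider $\cG:=\cH-f(v)$, which vanishes at $t=0$. For small $\mu$, \eqref{Gz} and \eqref{Ff} imply
\begin{equation}\label{Gb}
c\|u\|^2-C|v|^{2q-2}\le\cG\le C\cD^2 .
\end{equation}
By Lemma \ref{lyap}(i) and Young's inequality,
\[
\cG'\le-c\cD^2+C|v|^{q-1}\|u\|\le-c_1\cG+C_1|v|^{2q-2}.
\]
Put $M:=(C_1+1)/c_1$. We claim that $\cG<M|v|^{2q-2}$ for all times. As long as this holds, \eqref{Gb} gives
\begin{equation}\label{slow}
|v'|\le C|v|^{q-1},
\end{equation}
so $v$ cannot reach $0$ in finite time. At a first time of equality we would therefore have
\[
\frac d{dt}\big(\cG-M|v|^{2q-2}\big)\le\big(-1+C|v|^{q-2}\big)|v|^{2q-2}<0,
\]
which is impossible. Hence \eqref{slow} holds for all $t\ge0$, and
\[
\|\rho(t)-1\|\ge|v(t)|\ge\big(|v(0)|^{2-q}+Ct\big)^{-1/(q-2)} .
\]
This completes the proof of Theorem \ref{thm1}. \qed

\section{Large-time behavior beyond the stable range: proof of Theorem \ref{thm3}}\label{sec:6}
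(i) The solution satisfies \eqref{A} for some $A$. By Lemma \ref{lyap}(i), $\cH$ is bounded and nonincreasing, and $\cD\in L^2(\R_+)$. By the Arzel\`a--Ascoli theorem there are $t_n\to\infty$ such that $\cD(t_n)\to0$ and $\rho(t_n)$ converges uniformly. The limit $\br$ is an equilibrium, and $\bH=\cH-F(\br)$ decreases to $0$.

Let $\e_1$ and $\theta$ be associated with $\br$. By compactness, there is $\eta>0$ such that $\|b(t)\|_{-1}\le\eta$ implies $\|b(t)\|_{L^\infty}\le\e_1/2$. For $t\ge t_n$, as long as $\|b\|_{L^\infty}\le\e_1$, Lemma \ref{lyap}(ii) gives
\[
\|b(t)\|_{-1}\le\|b(t_n)\|_{-1}+C\bH(t_n)^\theta .
\]
The right-hand side is less than $\eta$ for large $n$. By continuity, $\|b(t)\|_{L^\infty}\le\e_1$ for all $t\ge t_n$. Lemma \ref{lyap}(iii) now gives convergence in $H^{-1}$ with a rate. Interpolation with the uniform $H^1$ bound gives the assertion.

(ii) Take $\br=1$, and display the dependence on $\lambda$ by writing $F_\lambda$. For small $\|b\|_s$, inequality \eqref{coer} and Young's inequality give
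\[
F_\lambda(1+b)\ge F_\gamma(1+b)-\frac{\lambda-\gamma}2\|b\|^2\ge c\|b\|^q-C(\lambda-\gamma)^{q/(q-2)} .
\]
Hence, as long as $\|y\|_s$ stays below a fixed small constant, \eqref{energy} yields
\[
\|u\|^2+\|b\|^q\le C\delta^2+C(\lambda-\gamma)^{q/(q-2)} .
\]
The constants in \eqref{D} are uniform for $\lambda\le\gamma+1$. Thus \eqref{D} gives the asserted bound on $\|y\|_s$. For small $\e$, this bound closes the continuation argument, and the solution is global.

By (i) the solution converges in $L^2$ to some $(\rho_\infty,0)$. Applying \eqref{D} at $\rho_\infty$, as in Section \ref{sec:4}, gives convergence in $H^s$. If $\cE(0)<0$, then $F(\rho_\infty)<0=F(1)$, so $\rho_\infty\ne1$. \qed

\appendix
\section{Proof of Theorem \ref{local}}\label{app:A}
We use the classical iteration for symmetrizable systems \cite{Maj}, with Lemma \ref{linear} as the basic estimate. Let $Y^0:=Y_0:=(\rho_0,u_0)$. Given $Y^k=(\rho^k,u^k)$, let $Y^{k+1}$ solve \eqref{lin} with coefficients $Y^k$, zero right-hand side and initial value $Y_0$. Suppose that on $[0,T]$
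\begin{equation}\label{it}
\tfrac12\min\rho_0\le\rho^k\le2\max\rho_0,\qquad \|Y^k\|_s\le R,\qquad \|\pa_tY^k\|_{s-1}\le R' .
\end{equation}
By Lemma \ref{comm}(i), $\Lambda^sY^{k+1}$ solves the same system with a right-hand side bounded in $L^2$ by $C(R)\|Y^{k+1}\|_s$. Applying \eqref{L2} to $Y^{k+1}$ and $\Lambda^sY^{k+1}$, and using Gr\"onwall's lemma, we get
\begin{equation}\label{it2}
\|Y^{k+1}(t)\|_s\le C_0e^{C(R,R')t}\|Y_0\|_s,
\end{equation}
with $C_0\ge1$ independent of $R$ and $R'$.

To see that $Y^{k+1}$ exists, add $\e\Delta Y^{k+1}$ to the right-hand side. The resulting system is a first-order perturbation of the heat equation, and so it is solvable. In the derivative of $E_1+M\|H\|_{-1}^2$, the new terms are bounded by
\[
-c\e\|\nabla(H,V)\|^2+C\e\|H\|_{1-\beta/2}^2+C\e\|(H,V)\|^2\le C\e\|(H,V)\|^2 .
\]
Thus \eqref{it2} holds uniformly for $\e\le1$, and a weak limit as $\e\to0$ solves the linear problem.

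Choose $R:=2C_0\|Y_0\|_s$. The equations bound $\|\pa_tY^{k+1}\|_{s-1}$ in terms of $R$ and the pointwise bounds of $\rho^k$, and this fixes $R'$. For small $T$, the bounds \eqref{it} then pass from $k$ to $k+1$.

The difference $Y^{k+1}-Y^k$ solves \eqref{lin} with zero initial value and a right-hand side bounded in $L^2$ by $C\|Y^k-Y^{k-1}\|$. By \eqref{L2}, after decreasing $T$, the sequence converges in $\mathcal C([0,T];L^2)$. By interpolation, its limit $Y\in L^\infty(0,T;H^s)$ solves \eqref{ER2}. The same difference estimate gives uniqueness. Finally, Lemma \ref{linear} applied to $\Lambda^sY$ shows that $Y\in\mathcal C([0,T];H^s)$, and the equations give $Y\in\mathcal C^1([0,T];H^{s-1})$. \qed

\section{Proof of Lemma \ref{sextic}}\label{app:B}
We keep the notation $g,h,a_j$ of Section \ref{sec:5}; here $0<g<1$. Put $w_2=w_2(\bv)$ and
\[
Z:=\bv w_2-\frac h6\bv^3 .
\]
At third order, \eqref{LS} reads $(1-K)w_3=g(I-P_N)Z$. Insert $b=r\bv+r^2w_2+r^3w_3+r^4w_4+\cdots$ into \eqref{taylor} and collect the coefficient of $r^6$. The terms containing $w_4$ cancel by the equation for $w_2$. The terms containing $w_3$ add up to $\frac12\int w_3(1-K)w_3-g\int Zw_3$. Therefore
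\[
\frac{f_6(\bv)}{\gamma g}=\int\Big(-\frac{w_2^3}6+\frac h4\bv^2w_2^2-\frac{h(h+1)}{24}\bv^4w_2+\frac{h(h+1)(h+2)}{720}\bv^6\Big)-\frac g2\sum_{|n|>1}a_{|n|^2}\hat Z(n)^2 .
\]
Substituting $\bv w_2=Z+\frac h6\bv^3$, we obtain
\begin{equation}\label{f6}
\frac{f_6(\bv)}{\gamma g}=-\frac16\int w_2^3+\frac{h(1+g^2)}{720}\int\bv^6+\frac{gh}{24}\int Z\bv^3+\frac h4\int Z^2-\frac g2\sum_{|n|>1}a_{|n|^2}\hat Z(n)^2 .
\end{equation}

Set
\[
k:=d-1,\qquad m:=6k^2+3k+1,\qquad \xi:=\frac{ga_4}{2h},\qquad \eta:=\frac{ga_2}h .
\]
The Fourier coefficients of $w_2$ are $h\xi$ at $\pm2e_i$ and $h\eta$ at $\pm e_i\pm e_j$, $i\ne j$, and they vanish elsewhere. By \eqref{Theta}, the condition $\gamma=\gamma_*$ is equivalent to
\begin{equation}\label{border}
\xi+2k\eta=k+\tfrac12 .
\end{equation}
Hence $\hat Z(\pm e_i)=h(\xi+2k\eta-k-\frac12)=0$. The remaining modes of $Z$ are as follows, with distinct $i,j,l$.
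\begin{center}
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{c|c|c|c|c}
$n$&$|n|^2$&number of modes&$\widehat{\bv^3}(n)$&$\hat Z(n)/h$\\ \hline
$\pm3e_i$&$9$&$2d$&$1$&$\xi-\frac16$\\
$\pm2e_i\pm e_j$&$5$&$4dk$&$3$&$\xi+\eta-\frac12$\\
$\pm e_i\pm e_j\pm e_l$&$3$&$\frac43dk(k-1)$&$6$&$3\eta-1$
\end{tabular}
\end{center}
Counting the frequencies that add up to zero also gives
\begin{equation}\label{count}
\int\bv^6=20dm,\qquad \int w_2^3=h^3d\big(12k\xi\eta^2+8k(k-1)\eta^3\big).
\end{equation}

\smallskip\noindent$\bullet$ (The case $d=1$.) Here $0<\beta<1$, $g=2^\beta-1$ and $\xi=1/2$. Formula \eqref{f6} becomes
\[
\frac{f_6(\bv)}{\gamma g}=\frac h{36}\big(4g^2+5g+3-4gha_9\big)=\frac{h\,\varphi(\beta)}{36(3^\beta-1)},
\]
where
\[
\varphi(\beta):=6^\beta-4\cdot4^\beta+2\cdot3^\beta+3\cdot2^\beta-2 .
\]
The coefficients of $\varphi$ change sign three times. By Descartes' rule of signs for exponential sums, $\varphi$ has at most three real zeros, counted with multiplicity. Since $\varphi(0)=\varphi(1)=\varphi(2)=0$, these zeros are simple and there are no others. As $\varphi$ is positive for large $\beta$, it is positive on $(0,1)$.

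\smallskip\noindent$\bullet$ (The case $d\ge2$.) Let $\tau:=2^{-\beta/2}\in[\frac12,1)$, and put
\[
\Gamma:=\frac gh,\qquad \psi:=\Gamma-\frac14,\qquad \delta:=\eta-\frac12,\qquad \ell:=k\delta .
\]
Then $\xi=\eta/(2(1+\tau))\le\eta/3$ and $\Gamma=\eta(1-\tau)\le\eta/2$. With \eqref{border}, we deduce
\begin{equation}\label{rel}
\ell=\frac14-\frac\xi2,\qquad 0<\delta\le\frac14,\qquad 0<\xi\le\frac16+\frac\delta3\le\frac14,\qquad \psi\le\frac\delta2 .
\end{equation}
Moreover, $\xi-\frac\eta3=\frac{\Gamma-\eta/2}{3(1+\tau)}\ge\frac29(\Gamma-\frac\eta2)$, and so
\begin{equation}\label{xipsi}
\xi-\frac16\ge\frac29\psi .
\end{equation}

For $j\ge2$, the function $1-j^{-\beta/2}=1-\tau^{\log_2j}$ is concave in $\tau$. It lies above its chord on $[\frac12,1]$, which gives $a_j\le\frac{j}{2(j-1)}a_2$. Thus the coefficient $\frac h4-\frac g2a_j$ of $\hat Z(n)^2$ in \eqref{f6} is at least
\[
h\Big(\frac14-\frac{9\eta}{32}\Big),\qquad h\Big(\frac14-\frac{5\eta}{16}\Big),\qquad h\Big(\frac14-\frac{3\eta}8\Big)
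\]
for $j=9,5,3$, respectively. The first of these is positive because $\eta\le3/4$, and we discard the corresponding term.

By the table and \eqref{rel},
\[
\frac1{24hd}\int Z\bv^3=\frac{\xi-\frac16}{12}+\frac{k(\xi+\delta)}2+\frac{k(k-1)(3\eta-1)}3=\frac m{36}-\frac{2\ell}3 .
\]
Also $(1+g^2)/h^2=1-2\Gamma+2\Gamma^2$. Hence \eqref{f6} and \eqref{count} give
\[
\frac{f_6(\bv)}{\gamma gh^3d}\ge\sum_{i=1}^4\mathsf S_i,
\]
where
\begin{align*}
\mathsf S_1&:=\frac m{36}(1-\Gamma+2\Gamma^2)-\frac23\ell\Gamma=\frac{7k^2}{48}+\frac{7k}{96}+\frac7{288}+\frac m{18}\psi^2-\frac23\ell\psi-\frac\ell6,\\
\mathsf S_2&:=-2k\xi\eta^2=-\frac{k\xi}2-2\ell\xi(1+\delta),\\
\mathsf S_3&:=4k\Big(\frac14-\frac{5\eta}{16}\Big)(\xi+\delta)^2=\frac38k\xi^2+\frac38\ell(2\xi+\delta)-\frac54\ell(\xi+\delta)^2,\\
\mathsf S_4&:=\frac43k(k-1)\Big\{\Big(\frac14-\frac{3\eta}8\Big)(3\eta-1)^2-\eta^3\Big\}\\
&\ =-\frac7{48}k(k-1)-\frac78\ell(k-1)-\ell(\ell-\delta)\Big(\frac{11}4+\frac{35}6\delta\Big).
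\end{align*}
Adding these and using $\ell=\frac14-\frac\xi2$, we find
\begin{equation}\label{sumS}
\sum_{i=1}^4\mathsf S_i=\frac7{288}+\frac38k\xi\Big(\xi-\frac16\Big)+\frac m{18}\psi^2+\ell\Big(\Xi-\frac23\psi\Big),
\end{equation}
where
\[
\Xi:=\frac{1+6\xi-60\xi^2}{48}+\frac{20-19\xi}{12}\delta+\frac{55}{12}\delta^2 .
\]
By \eqref{rel}, we have $\xi^2\le\frac\xi6+\frac\delta{12}$, so that $1+6\xi-60\xi^2\ge1-4\xi-5\delta\ge-5\delta$. Therefore
\[
\Xi\ge\Big(\frac{61}{48}-\frac5{48}\Big)\delta\ge\frac23\psi,
\]
and the last term of \eqref{sumS} is nonnegative. The second term is nonnegative if $\xi\ge\frac16$. If $\xi<\frac16$, it is at least $-k|\psi|/72$ by \eqref{xipsi}. Since $m\ge6k^2$, we conclude that
\[
\frac{f_6(\bv)}{\gamma gh^3d}\ge\frac7{288}-\frac{k|\psi|}{72}+\frac{k^2\psi^2}3\ge\frac7{288}-\frac1{6912}>0 .
\]
This proves the lemma. \qed

\begin{thebibliography}{99}
\bibitem{AK} P.-A. Absil and K. Kurdyka, On the stable equilibrium points of gradient systems, Systems Control Lett. 55 (2006), 573--577.
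\bibitem{AKK} J. Ahn, J.-M. Kim, and J. Kim, Stability and instability for the fully parabolic Keller--Segel system around constant equilibrium, arXiv:2607.10384.
\bibitem{BCD} H. Bahouri, J.-Y. Chemin, and R. Danchin, Fourier Analysis and Nonlinear Partial Differential Equations, Springer, 2011.
\bibitem{CCCY} J. A. Carrillo, S. R. Charles, G.-Q. G. Chen, and D. Yuan, Nonlinear stability and instability of finite-energy solutions of the compressible Euler--Riesz equations with general pressure laws, arXiv:2607.26782.
\bibitem{CCT} J. A. Carrillo, Y.-P. Choi, and O. Tse, Convergence to equilibrium in Wasserstein distance for damped Euler equations with interaction forces, Comm. Math. Phys. 365 (2019), 329--361.
\bibitem{CG} J. A. Carrillo and R. S. Gvalani, Phase transitions for nonlinear nonlocal aggregation-diffusion equations, arXiv:1912.01965.
\bibitem{CGPS} J. A. Carrillo, R. S. Gvalani, G. A. Pavliotis, and A. Schlichting, Long-time behaviour and phase transitions for the McKean--Vlasov equation on the torus, arXiv:1806.01719.
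\bibitem{CKY} L. Chayes, I. Kim, and Y. Yao, An aggregation equation with degenerate diffusion: qualitative property of solutions, arXiv:1204.3938.
\bibitem{CSX} M. Chi, L.-Y. Shou, and J. Xu, The pressureless damped Euler--Riesz system in the critical regularity framework, arXiv:2406.19955.
\bibitem{Chi} R. Chill, On the \L ojasiewicz--Simon gradient inequality, J. Funct. Anal. 201 (2003), 572--601.
\bibitem{CJS} B. Choi, S. Jeong, and G. Seo, Wasserstein--\L ojasiewicz inequalities and asymptotics of McKean--Vlasov equation, arXiv:2511.23361.
\bibitem{CJe} Y.-P. Choi and I.-J. Jeong, On well-posedness and singularity formation for the Euler--Riesz system, J. Differential Equations 306 (2022), 296--332.
\bibitem{CJ23} Y.-P. Choi and J. Jung, The pressureless damped Euler--Riesz equations, Ann. Inst. H. Poincar\'e C Anal. Non Lin\'eaire 40 (2023), 593--630.
\bibitem{CJ26} Y.-P. Choi and J. Jung, Global large smooth solutions and overdamped limits for the damped isothermal Euler--Poisson system, arXiv:2606.04693.
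\bibitem{CJL} Y.-P. Choi, J. Jung, and Y. Lee, Damped Euler system with attractive Riesz interaction forces, arXiv:2309.00210.
\bibitem{CTZ} Y.-P. Choi, H. Tang, and W. Zou, Global dynamics of damped Euler systems with exterior potentials, arXiv:2509.23538.
\bibitem{GS} Y. Guo and W. Strauss, Stability of semiconductor states with insulating and contact boundary conditions, Arch. Ration. Mech. Anal. 179 (2006), 1--30.
\bibitem{HJ} A. Haraux and M. A. Jendoubi, Convergence of solutions of second-order gradient-like systems with analytic nonlinearities, J. Differential Equations 144 (1998), 313--320.
\bibitem{Loj} S. \L ojasiewicz, Une propri\'et\'e topologique des sous-ensembles analytiques r\'eels, in Les \'Equations aux D\'eriv\'ees Partielles (Paris, 1962), CNRS, Paris, 1963, 87--89.
\bibitem{Maj} A. Majda, Compressible Fluid Flow and Systems of Conservation Laws in Several Space Variables, Springer, 1984.
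\bibitem{MZ} C. Mascia and K. Zumbrun, Stability of large-amplitude shock profiles of general relaxation systems, SIAM J. Math. Anal. 37 (2005), 889--913.
\bibitem{MWY} N. Miyake, H. Wakui, and T. Yamada, Stability of the critical constant steady state of a Keller--Segel model, arXiv:2606.12227.
\bibitem{MR} K. Mun and M. Rosenzweig, Phase transitions in Doi--Onsager, Noisy Transformer, and other multimodal models, arXiv:2604.16288.
\bibitem{STW} T. C. Sideris, B. Thomases, and D. Wang, Long time behavior of solutions to the 3D compressible Euler equations with damping, Comm. Partial Differential Equations 28 (2003), 795--816.
\bibitem{Sim} L. Simon, Asymptotics for a class of non-linear evolution equations, with applications to geometric problems, Ann. of Math. 118 (1983), 525--571.
\end{thebibliography}

\end{document}
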